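# Equational Hyperproperties Are Decidable for MDPs and POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many security requirements state that certain probabilities are equal under all schedulers. The logic HyperPCTL expresses such requirements, but its model-checking problem on Markov decision processes (MDPs) is undecidable. We show that its universally quantified *equational* fragment is decidable over randomized, history-dependent schedulers, even on partially observable MDPs (POMDPs). The fragment includes joint events of any number of executions, shared schedulers, polynomial arithmetic, and equations nested under almost-sure temporal operators. Model checking is EXPSPACE-complete on POMDPs. For a fixed formula it is in PSPACE on MDPs, which is tight, and in PTIME on terminating POMDPs. Among the fragments given by a scheduler prefix and a comparison operator, only this one and its dual are decidable. We can also compute all polynomial equations that hold between given probabilities.

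## 1 Introduction

In a *Markov decision process* (MDP), each step depends on chance and on an action chosen by a *scheduler*. In a *partially observable* MDP (POMDP), the scheduler sees only part of the state. We consider general schedulers, which may randomize and use unbounded memory.

Security requirements for such systems are often equations that every scheduler must satisfy:

> *"Is a given output always equally likely from two states that differ only in a secret?"*

The logics HyperPCTL [1, 2] and PHL [11] express these requirements, but both have undecidable model-checking problems on MDPs. Gerlach, Winkler, Ábrahám, Bonakdarpour and Junges [13] obtained algorithms for *relational properties*. There, each probability concerns one execution of a fully observable MDP, and probabilities are combined linearly. They ask how far this fragment can be extended, and list nested operators, trace equivalence and partial observation among the candidates. Their fragment also excludes joint events of several executions, which require *self-composition*:

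> *"Under every scheduler, do two independent executions from $s$ stay in step until termination with the same probability as two executions from $t$?"*

Self-composition and partial observation each suffice to encode probabilistic automata, whose optimal acceptance probability cannot even be approximated [18]. We show that equations remain decidable in the presence of both.

### Results

We define *equational HyperPCTL* in Section 4. Its formulas quantify universally over schedulers, and its atoms are polynomial equations between probabilities of joint events. We prove the following.

1. Model checking equational HyperPCTL is decidable on all finite POMDPs (Theorem 6.3).
2. A violated equation has a finite-memory counterexample, and the ideal of all valid polynomial equations between given probabilities is computable (Corollary 6.4).
3. Apart from the dual fragment, every other choice of scheduler prefix and comparison operator is undecidable, already on MDPs (Theorem 6.7).

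**Verifying equational properties.** Linear algebra, as used for the equivalence of probabilistic automata [22, 23], accounts for any finite number of scheduler decisions. The difficulty is that reachability probabilities depend discontinuously on the scheduler. A violation may require several schedulers to cooperate forever without seeing each other's executions.

Our main tool is a *tail replacement theorem* (Theorem 5.2). It takes a weak limit of the signed distribution of the schedulers' future behaviour. In the limit, "nothing further happens with high probability" becomes "nothing further happens at all", and each scheduler can then be simplified separately. This reduces the problem to one about infinite words. Polarization and a Baire category argument then handle the full logic.

**Computational complexity.** Table 1 collects our bounds.

| Properties | Model | Complexity |
|---|---|---|
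| equational HyperPCTL | POMDP | EXPSPACE-complete, hard for a fixed formula [Th. 6.6] |
| fixed equational formula | MDP | in PSPACE, hard for some formula [Th. 6.6] |
| fixed equational formula | terminating POMDP | PTIME [Th. 6.6] |
| $\forall\sigma_1,\dots,\sigma_n.\ \sum_i q_i\Pr^{\sigma_{k_i}}_{s_i}(\Diamond T_i)=q$ | POMDP | EXPTIME-complete [Cor. 5.9] |

*Table 1: Complexity of equational properties over general schedulers.*

### Contributions and Structure

Section 2 gives examples, and Sections 3 and 4 define the model and the logic. Section 5 solves the core problem, a linear identity in independent schedulers. Section 6 reduces model checking to this problem and proves the lower bounds. Section 7 discusses related work.

## 2 Motivating Examples

### 2.1 Hiding a Secret from the Scheduler

Let $s_0,s_1$ represent the values of a secret bit. In both states, action $\alpha$ leads to a sink $t$ and action $\beta$ to another sink. The secret affects nothing, yet
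$$\forall\sigma.\ \Pr^\sigma_{s_0}(\Diamond t)=\Pr^\sigma_{s_1}(\Diamond t)$$
fails in the MDP, because a scheduler may choose $\alpha$ in $s_0$ and $\beta$ in $s_1$. Such leaks through the scheduler are well known [10]. If $s_0$ and $s_1$ have the same observation, the equation holds, as intended. Corollary 5.9 decides such equations on arbitrary POMDPs.

### 2.2 Trace Equivalence as One Equation

Start copies 1 and 2 in $s$, and copies 3 and 4 in $t$, all under one scheduler. Let copy 5 be a clock that enters a sink labelled $\mathit{stop}$ with probability $1/2$ per step. Let $\mathit{eq}_{ij}$ say that copies $i$ and $j$ show the same public label, and put $C_{ij}=\mathbb P(\mathit{eq}_{ij}\ \mathsf U\ (\mathit{eq}_{ij}\wedge \mathit{stop}_5))$. If $p_s(u)$ is the probability of the public trace prefix $u$ from $s$, then
$$C_{12}-2C_{13}+C_{34}=\sum_{n\ge1}2^{-n}\sum_{|u|=n+1}\big(p_s(u)-p_t(u)\big)^2 .$$
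So $C_{12}+C_{34}=2C_{13}$ says that $s$ and $t$ have the same public trace distribution.

### 2.3 Violations at Infinity

Let $s$ have a self-loop *wait* and an action *go* that leads to $t$. The equation $\Pr^\sigma_s(\Diamond t)=1$ holds for every scheduler that behaves arbitrarily for finitely many steps and then chooses uniformly. It fails for the scheduler that waits forever. Varying finite prefixes is therefore not enough. With two copies, waiting forever may require the schedulers to simulate an exponential-space computation together (Theorem 6.6).

## 3 Preliminaries: POMDPs, Schedulers, Mixtures

We write $[k]=\{1,\dots,k\}$.

**Definition 3.1.** A *POMDP* $\mathcal M=(S,\mathit{Act},\mathbf P,Z,\mathit{obs})$ is a finite MDP with rational transition probabilities $\mathbf P(s,\alpha,s')$ and a surjective observation map $\mathit{obs}\colon S\to Z$. The nonempty set of actions enabled in $s$ depends only on $z=\mathit{obs}(s)$ and is written $\mathit{Act}(z)$. An *MDP* is the case where $\mathit{obs}$ is the identity.

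A *path* is a sequence $s_0\alpha_0s_1\dots$ of transitions with positive probability. A *scheduler* $\sigma$ maps each history $z_0\alpha_0\dots z_n$ to a distribution on $\mathit{Act}(z_n)$. It induces a measure $\mu^\sigma_s$ on the infinite paths from $s$. We write $\mu^\sigma=(\mu_s^\sigma)_{s\in S}$.

A *deterministic* scheduler is a map $\tau\colon Z^+\to\mathit{Act}$ with $\tau(hz)\in \mathit{Act}(z)$. These maps form a compact metrizable space $D$ in the product topology. The *residual* of $\tau$ after $h\in Z^*$ is given by $\tau[h](g)=\tau(hg)$. Two deterministic schedulers *agree before time $N$* if they agree on all words of length at most $N$. We fix a memoryless scheduler $\rho\in D$ as a default.

We use the two directions of Kuhn's theorem [6].

* **(K1)** For every scheduler $\sigma$ there is a probability measure $\nu$ on $D$ with $\mu^\sigma=\int\mu^\tau\,d\nu(\tau)$.
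* **(K2)** For countably many schedulers $\sigma_j$ and probability weights $\lambda_j$ there is a scheduler $\sigma$, their *mixture*, with $\mu^\sigma=\sum_j\lambda_j\mu^{\sigma_j}$.

A POMDP is *terminating* if each absorbing state has only one enabled action and every scheduler reaches an absorbing state almost surely from every state.

## 4 Problem Statement: Checking POMDPs Against Equational Properties

**Syntax.** States are labelled with atomic propositions. An *equational formula* has the form
$$\varphi=\forall\hat\sigma_1\dots\forall\hat\sigma_n.\ \mathsf Q_1\hat s_1(\hat\sigma_{\kappa(1)})\dots \mathsf Q_k\hat s_k(\hat\sigma_{\kappa(k)}).\ \Phi ,$$
where $\mathsf Q_i\in\{\forall,\exists\}$, $\kappa\colon[k]\to[n]$, and
$$\begin{aligned}
\beta&::=a_i\mid\neg\beta\mid\beta\wedge\beta\\
\psi&::=\bigcirc\beta\mid\beta\,\mathsf U\,\beta\mid\beta\,\mathsf U^{[l,u]}\beta\\
E&::=q\mid\mathbb P(\psi)\mid E+E\mid E\cdot E\\
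\Phi&::=\beta\mid E=E\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\mathbb P(\bigcirc\Phi)=1\mid\mathbb P(\Phi\,\mathsf U\,\Phi)=1\mid\mathbb P(\Phi\,\mathsf W\,\Phi)=1 .
\end{aligned}$$
Here $a_i$ is proposition $a$ in copy $i$, $q\in\mathbb Q$, numbers are written in binary, and $\mathsf W$ is weak until. A formula is *flat* if it avoids the last three constructs. Equational formulas form a fragment of HyperPCTL [1]. The timing-attack, password and thread-scheduling benchmarks in [13] are flat equational formulas.

**Semantics.** Fix an *assignment* of schedulers to the scheduler variables. The state quantifiers choose initial states for $k$ independent copies of $\mathcal M$. The copies move synchronously, and copy $i$ uses the scheduler assigned to $\hat\sigma_{\kappa(i)}$.

A formula $\Phi$ is evaluated at a *position*, a $k$-tuple of finite paths of equal length. Propositions refer to the last states. The operator $\mathbb P$ measures the continuations of the position, in which each scheduler remembers the history of its own copy. We write $\mathcal M\models\varphi$ if, for every assignment, the state-quantified formula holds at time zero.

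> **Problem 1 (EqHyper).** Given a labelled POMDP $\mathcal M$ and an equational formula $\varphi$, decide whether $\mathcal M\models\varphi$.

## 5 Monitor Identities

We first treat linear equations in which each copy has its own scheduler.

A *monitor* for $k$ copies consists of a finite set $R$, a transition function $\delta\colon R\times(S\times\mathit{Act})^k\to R$ with no cycles other than self-loops, and a payoff $f\colon R\to\mathbb Q$. In each step it reads the current states and actions of all copies. It *moves* when its state changes. It moves only finitely often, so it has a final state on every play.

Let $X=S^k\times R$ be the set of *configurations*. We view $f$ as a column vector on $X$. For a *profile* $\sigma=(\sigma_1,\dots,\sigma_k)$ of schedulers, let $v(\sigma)\in\mathbb R^X$ be the column vector of expected final payoffs. It is multilinear in $\mu^{\sigma_1},\dots,\mu^{\sigma_k}$.

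> **Problem 2 (MonId).** Given $\mathcal M$, an explicitly tabulated monitor for $k$ copies, and a row vector $c\in\mathbb Q^X$, decide whether $c\cdot v(\sigma)=0$ for all profiles $\sigma$.

**Outline of this section.** In Section 5.1, Steps 1–3 show that it suffices to consider schedulers with a clock and bounded memory. Step 4 solves that case. Section 5.2 treats two cases of lower complexity.

### 5.1 Verifying Monitor Identities

By (K1), it suffices to consider profiles in $D^k$. On $D^k$, the function $v$ is bounded and Borel, since it is the pointwise limit of the expected payoffs at time $N$, which are continuous.

Let $H_N=(Z^N)^k$. For $\sigma\in D^k$ and $h\in H_N$, put $\sigma[h]=(\sigma_i[h_i])_i$. Let $M^\sigma_h(x,x')$ be the probability, from $x$, that the first $N$ observations of the copies are $h$ and the configuration at time $N$ is $x'$. This matrix depends only on the behaviour of $\sigma$ before time $N$, and
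$$v(\sigma)=\sum_{h\in H_N}M_h^\sigma\,v(\sigma[h]).\tag{1}$$

**Definition 5.1.** A configuration $x$ is *frozen* under $\tau\in D^k$ if, from $x$, the monitor moves with probability zero. In this case $v(\tau)(x)=f(x)$. A Borel map $\theta\colon D\to D$ is *freezing-preserving* if, for all $\tau\in D^k$, every configuration frozen under $\tau$ is frozen under $\theta\tau=(\theta\tau_1,\dots,\theta\tau_k)$.

#### Step 1: Replace the tails

For $\mathcal T\subseteq D$, a scheduler $\tau\in D$ is *eventually in $\mathcal T$* if there is an $N$ with $\tau[h]\in\mathcal T$ for all $h\in Z^N$.

**Theorem 5.2 (Tail replacement).** *Let $\theta$ be freezing-preserving and let $\mathcal T\supseteq\theta(D)\cup\{\rho\}$. If $c\cdot v$ vanishes on all profiles of schedulers that are eventually in $\mathcal T$, then it vanishes on all profiles.*

*Proof.* For $\tau\in D^k$ and $J\subseteq[k]$, let $\tau|_J$ use $\tau_i$ for $i\in J$ and $\rho$ for $i\notin J$. For $I\subseteq[k]$ define
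$$\Delta_I(\tau)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,v(\tau|_J),\qquad V_I=\operatorname{span}\{\Delta_I(\tau)\mid\tau\in\mathcal T^k\}.$$
The vector $\Delta_I(\tau)$ depends only on the components in $I$. Möbius inversion gives $v(\tau)=\sum_{I\subseteq[k]}\Delta_I(\tau)$.

Fix $\sigma\in D^k$ and put $y_h=cM_h^\sigma$. Define $\mathbb R^X$-valued measures on $D^k$ by
$$m_N(U)=\sum_{h\in H_N:\ \sigma[h]\in U}y_h .$$
Their total variation is at most $\|c\|_1$. Since $D^k$ is compact and metrizable, a subsequence converges weak\* to an $\mathbb R^X$-valued Borel measure $m$. Along this subsequence, $m_N(U)\to m(U)$ for every clopen $U$. We will use that a signed Borel measure on a power of $D$ is zero if it vanishes on all clopen sets.

**Claim 1.** *If $g\colon D^k\to V_I$ is bounded, Borel, and depends only on the components in $I$, then $\int m(d\tau)\cdot g(\tau)=0$.*

Fix $N$, words $(h_i)_{i\in I}$ of length $N$, and $\tau\in\mathcal T^k$. For $J\subseteq I$, define a profile $\sigma^J$ that agrees with $\sigma$ before time $N$. Afterwards, copy $i$ continues with $\tau_i$ if $i\in J$ and it has observed $h_i$, and with $\rho$ otherwise. All these schedulers are eventually in $\mathcal T$, so (1) gives
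$$0=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,c\cdot v(\sigma^J)=\sum_{h'\in H_N}y_{h'}\cdot\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,v(\sigma^J[h']).$$
If $h'_i\ne h_i$ for some $i\in I$, then $\sigma^J[h']$ does not depend on whether $i\in J$, and the inner sum vanishes. Otherwise the inner sum is $\Delta_I(\tau)$. Hence the sum of all $y_{h'}$ with $h'_i=h_i$ for $i\in I$ is orthogonal to $V_I$.

It follows that $m_N(U)\perp V_I$ whenever membership in $U$ depends only on the components in $I$. The same then holds for $m$, first for clopen sets of this kind and hence for Borel ones. Expanding $g$ in a basis of $V_I$ proves the claim.

**Claim 2.** *The $x$-coordinate of $m$ is concentrated on the profiles under which $x$ is frozen.*

Let $U_t$ be the set of profiles under which, from $x$, the monitor moves within $t$ steps with positive probability. This set is clopen. On it, that probability is at least $\eta^{kt}$, where $\eta$ is the least positive transition probability of $\mathcal M$. For clopen $U\subseteq U_t$ we therefore have
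$$|m_N(U)(x)|\le\eta^{-kt}\sum_{x_0\in X}|c(x_0)|\cdot\Pr^\sigma_{x_0}(\text{the monitor moves at some time}\ge N).$$
The right side tends to zero as $N\to\infty$, because the monitor moves finitely often on every play. So the $x$-coordinate of $m$ vanishes on all Borel subsets of $U_t$. The union of the sets $U_t$ consists exactly of the profiles under which $x$ is not frozen. This proves the claim.

Finally, $m_N(D^k)\cdot f$ is the $c$-weighted expected payoff at time $N$, which tends to $c\cdot v(\sigma)$. If $x$ is frozen under $\tau$, then $v(\theta\tau)(x)=f(x)$. Using Claim 2 and then Claim 1,
$$c\cdot v(\sigma)=m(D^k)\cdot f=\int m(d\tau)\cdot v(\theta\tau)=\sum_{I\subseteq[k]}\int m(d\tau)\cdot\Delta_I(\theta\tau)=0.\qquad\blacksquare$$

#### Step 2: Bound the memory of the tails

**Definition 5.3.** A *rule* with $b$ memory states is a map $[b]\times Z\to\mathit{Act}\times[b]$ that chooses enabled actions. An infinite sequence of rules defines a deterministic scheduler. It starts in memory state 1 and, at time $n$, applies the $n$-th rule to its memory state and the current observation. Such a scheduler has *width $b$*.

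The sequence of rules is arbitrary and need not be periodic. From now on, let $b=|S|^2+3$ if $\mathcal M$ is an MDP, and $b=2^{|S|^2}+2$ otherwise.

**Lemma 5.4.** *There is a freezing-preserving map $\theta$ whose values have width $b-1$.*

*Proof.* For $\tau\in D$ and $h\in Z^+$, define the *belief* $B_\tau(h)\subseteq S\times S$. It contains $(s,s')$ if some path from $s$ to $s'$ follows $\tau$ and has observations $h$. For $|h|=1$ the belief is independent of $\tau$. The belief $B_\tau(hz)$ is determined by $B_\tau(h)$, $\tau(h)$ and $z$. A nonempty belief determines the last observation.

For each $n$ and each nonempty belief $B$ that $\tau$ has at time $n$, let $h_{n,B}$ be the lexicographically least $h\in Z^{n+1}$ with $B_\tau(h)=B$. The scheduler $\theta\tau$ tracks its own belief $B$ and plays $\tau(h_{n,B})$ at time $n$. If $B$ is empty, it follows $\rho$.

By induction, every nonempty belief of $\theta\tau$ at time $n$ is a belief of $\tau$ at time $n$: after $B$ and the observation $z$, the next belief is $B_\tau(h_{n,B}z)$. So $\theta\tau$ is well defined. The map $\theta$ is continuous.

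The memory of $\theta\tau$ holds a belief or a start marker. The last action need not be stored, as it is determined by the time and the belief. In an MDP, beliefs have at most one element. This gives width $b-1$ in both cases.

Let $\mathit{Reach}_n(\tau,s)$ be the set of state–action pairs that occur at time $n$ from $s$ with positive probability. It consists of the pairs $(s',\tau(h))$ with $h\in Z^{n+1}$ and $(s,s')\in B_\tau(h)$. Thus $\mathit{Reach}_n(\theta\tau,s)\subseteq\mathit{Reach}_n(\tau,s)$.

Since the copies are independent, $(s_1,\dots,s_k,r)$ is frozen under $(\tau_1,\dots,\tau_k)$ iff $\delta(r,e)=r$ for all $n$ and all $e\in\prod_i\mathit{Reach}_n(\tau_i,s_i)$. Shrinking these sets preserves the condition. $\blacksquare$

#### Step 3: Bound the memory of the prefixes

Call a scheduler *one-step* if it follows $\rho$ after its first action. One-step schedulers include $\rho$ and have width 1.

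**Lemma 5.5.** *Let $\mathcal T$ be the set of schedulers of width $b-1$. If $\sigma\in D$ is eventually in $\mathcal T$, then $\mu^\sigma$ is a finite linear combination of families $\mu^\tau$ with $\tau$ of width $b$.*

*Proof.* For $\tau\in D$ and $h\in Z^*$, let $\tau^h$ follow $\tau$ on prefixes and extensions of $h$, and $\rho$ elsewhere. If $\tau[h]$ has width $b-1$, then $\tau^h$ has width $b$. Its first $|h|$ rules compare the observations with $h$, and one extra memory state records a mismatch.

If $\tau$ and $\tau'$ agree before time $n$, then
$$\mu^\tau-\mu^{\tau'}=\sum_{h\in Z^n}\big(\mu^{\tau^h}-\mu^{\tau'^h}\big).\tag{2}$$
Indeed, on the paths whose first $n$ observations are $h$, the summand for $h$ equals the left side. On the other paths it vanishes, because $\tau^h$ and $\tau'^h$ differ only on proper extensions of $h$.

Choose $N$ with $\sigma[h]\in\mathcal T$ for all $h\in Z^N$. Let $\sigma^{(n)}$ follow $\sigma$ before time $n$ and $\rho$ afterwards. Apply (2), with $n=0,\dots,N$, to consecutive members of the chain
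$$\rho=\sigma^{(0)},\ \sigma^{(1)},\ \dots,\ \sigma^{(N)},\ \sigma.\tag{3}$$
Each residual that occurs is one-step or is some $\sigma[h]$ with $h\in Z^N$. All of them lie in $\mathcal T$. $\blacksquare$

By Theorem 5.2, Lemmas 5.4 and 5.5, and multilinearity, $c\cdot v$ vanishes on all profiles iff it vanishes on all profiles of width $b$.

#### Step 4: Solve the problem on infinite words

Let $\Gamma$ be the finite set of $k$-tuples of rules. A profile of width $b$ is given by a word $w\in\Gamma^\omega$. Put $X'=(S\times[b])^k\times R$. Each letter $\gamma$ induces a stochastic matrix $M_\gamma$ on $X'$, and we write $M_u$ for the product along $u\in\Gamma^*$.

Extend $f$ to $X'$, and place $c$ on the elements whose memory states are all 1. Write $v(w)=\lim_N M_{w_0\dots w_{N-1}}f$ and
$$K=\operatorname{span}\{cM_u\mid u\in\Gamma^*\}.$$
Call $A\subseteq X'$ *freezable* if there is one word under which all elements of $A$ are frozen.

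**Lemma 5.6.** *We have $c\cdot v(w)=0$ for all $w\in\Gamma^\omega$ iff $y\cdot f=0$ for every $y\in K$ with freezable support.*

*Proof.* "$\Rightarrow$": Since $cM_u\cdot v(w)=c\cdot v(uw)=0$, every $y\in K$ is orthogonal to every $v(w)$. If $w$ freezes the support of $y$, then $y\cdot f=y\cdot v(w)=0$.

"$\Leftarrow$": Fix $w$ and let $y_N=cM_{w_0\dots w_{N-1}}$. Choose a subsequence along which $y_N$ converges to some $y\in K$ and the suffixes $w_Nw_{N+1}\dots$ converge to some word $w'$.

Suppose $x$ is not frozen under $w'$. Then some finite prefix of $w'$ moves the monitor from $x$ with probability $p>0$. For large $N$ in the subsequence, the suffix of $w$ begins with this prefix, so
$$p\,|y_N(x)|\le\sum_{x_0}|c(x_0)|\cdot\Pr^w_{x_0}(\text{the monitor moves at some time}\ge N)\longrightarrow0 .$$
Thus $y(x)=0$, and $w'$ freezes the support of $y$. Hence $c\cdot v(w)=\lim_N y_N\cdot f=y\cdot f=0$. $\blacksquare$

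**Overall algorithm.**

1. Compute a basis of $K$ by closing $\{c\}$ under the matrices $M_\gamma$.
2. For each freezable $A\subseteq X'$, compute the subspace of vectors in $K$ supported in $A$.
3. Accept iff all these subspaces are orthogonal to $f$.

**Theorem 5.7 (Correctness and space complexity).** *MonId is decidable in space polynomial in the input size and $b^k$. Every negative instance has a counterexample consisting of deterministic finite-memory schedulers.*

*Proof.* Correctness follows from Steps 1–4.

Both $|X'|$ and the description length of a letter are polynomial in the stated parameters, so we can enumerate letters and subsets of $X'$. The basis of $K$ consists of vectors $cM_u$ with $|u|<|X'|$, which have polynomial bit length.

To test freezability, consider the graph on subsets of $X'$ with a $\gamma$-edge from $A$ to its set of $\gamma$-successors whenever $\gamma$ moves the monitor at no element of $A$. A set is freezable iff it can reach a cycle in this graph. This is decidable in polynomial space by Savitch's theorem.

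In particular, every freezable set is frozen by an ultimately periodic word. In a negative instance, there are thus $y\in K$ and an ultimately periodic $w$ with $y\cdot v(w)=y\cdot f\ne0$. Then $c\cdot v(uw)\ne0$ for some $u\in\Gamma^*$, and $uw$ defines finite-memory schedulers. $\blacksquare$

### 5.2 Complexity of Special Cases

**Theorem 5.8.**

*(a) For $k=1$, MonId is in EXPTIME.*

*(b) For fixed $k$ and terminating POMDPs, MonId is in PTIME.*

*Proof.* (a) Whether one scheduler can freeze all of $A\subseteq X$ is a safety game on subsets of $X$. In each round the opponent picks an observation $z$, and the scheduler picks an action. The scheduler loses if this action moves the monitor at some current configuration with observation $z$. Otherwise play continues with the successors of those configurations.

For each winning set $A$, we compute in exponential time a scheduler $\tau_A$ that freezes $A$ and has at most $2^{|X|}$ memory states. We obtain $v(\tau_A)$ from the induced finite Markov chain.

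Let $\theta\tau=\tau_A$, where $A$ is the set of configurations frozen under $\tau$. This map is Borel, since being frozen is a closed condition, and it is freezing-preserving. Let $\mathcal T$ consist of all $\tau_A$ and all one-step schedulers. Let $K_1$ be the span of all vectors $cM^\sigma_h$. It is obtained by closing $\{c\}$ under one matrix for each observation–action pair.

We claim that the identity holds iff
$$c\cdot v(\rho)=0\quad\text{and}\quad K_1\perp v(\tau)-v(\rho)\ \text{ for all }\tau\in\mathcal T.$$
For necessity, apply (1) to two schedulers that differ only after $h$. For sufficiency, apply (1) along the chain (3) to see that $c\cdot v$ vanishes on all schedulers eventually in $\mathcal T$. Then use Theorem 5.2. The condition can be checked in exponential time.

(b) The profiles $\sigma$ and $\sigma^{(N)}=(\sigma_i^{(N)})_i$ produce the same play whenever all copies are absorbed by time $N$. So $v(\sigma^{(N)})\to v(\sigma)$, and it suffices to consider schedulers that eventually follow $\rho$.

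For these, the proof of Lemma 5.5 needs only width 2 and words $u\gamma_0^\omega$, where $\gamma_0$ plays $\rho$ in all memory states. Thus we use Step 4 with $b=2$ and only test whether $K\perp v(\gamma_0^\omega)$.

It remains to compute $K$ without enumerating $\Gamma$. Represent a rule by the 0/1 vector of its graph. Then $M_\gamma$ is multilinear in the $k$ rules of $\gamma$. Every rule is an affine combination of rules that differ from one fixed rule in at most one argument. So polynomially many matrices $M_\gamma$ span all the others. $\blacksquare$

**Corollary 5.9.** *Deciding $\forall\sigma_1,\dots,\sigma_n.\ \sum_i q_i\Pr^{\sigma_{k_i}}_{s_i}(\Diamond T_i)=q$ on POMDPs is EXPTIME-complete.*

*Proof.* Write the sum as $\sum_j g_j(\sigma_j)$. The equation holds for all schedulers iff every $g_j$ is constant and $\sum_jg_j(\rho)=q$. Each identity $g_j(\sigma)-g_j(\rho)=0$ is an instance of MonId with $k=1$. Its monitor has two states for each target and one for the constant.

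For hardness, $\forall\sigma.\,\Pr^\sigma_s(\Diamond T)=1$ fails iff some scheduler avoids $T$ with positive probability. The latter problem is EXPTIME-complete on POMDPs [9]. $\blacksquare$

**Summary of Section 5.** An identity holds for all schedulers iff it holds for schedulers of bounded width. For those, it reduces to linear algebra and a subset construction.

## 6 Equational HyperPCTL

**Outline of this section.** Section 6.1 reduces EqHyper to MonId. Section 6.2 determines its complexity, and Section 6.3 shows that the neighbouring fragments are undecidable.

### 6.1 Verifying Equational Properties

#### Step 1: Record which copies still share a scheduler

The *type* of a position $(\pi_1,\dots,\pi_k)$ is a pair $(\vec s,\sim)$, where $\vec s$ lists the last states. We set $i\sim j$ iff $\kappa(i)=\kappa(j)$ and $\pi_i,\pi_j$ have the same observations and actions, except possibly for the last observation. Related copies have the same residual scheduler.

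In each step, two related copies stay related iff their current observations and actions agree. So $\sim$ only becomes finer, and a monitor can track it.

A *typed equation* is an equation $E=E'$ whose path formulas, which may also use $\mathsf W$, have sets of types as operands. It is *valid at $(\vec s,\sim)$* if it holds for the copies started in $\vec s$, with the relation initialized to $\sim$, for every choice of one scheduler per $\sim$-class.

#### Step 2: Eliminate products and shared schedulers

**Lemma 6.1.** *Validity of a typed equation of degree at most $d$, where $d\ge1$, reduces to MonId with $dk$ copies. The number of monitor states is at most exponential in $k$ and the length of the equation, not counting the operand sets.*

*Proof.* The probability of one path formula is the expected payoff of a monitor. This monitor stores $\sim$, a step counter that stops beyond the time bound if there is one, and a verdict in $\{\text{open},\text{true},\text{false}\}$. The payoff is 1 for "true", and also for "open" in the case of $\mathsf W$. It is 0 otherwise.

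Take $d$ independent groups of $k$ copies, each group started in $\vec s$. A monomial is the expected payoff of a product monitor that evaluates each factor on its own group and multiplies the payoffs. Expanding $E-E'$ thus gives a linear combination $G(\sigma_1,\dots,\sigma_{dk})$ of monitor values.

Colour each of the $dk$ copies by the $\sim$-class of the original copy that it duplicates. The equation is valid iff $G$ vanishes whenever copies of equal colour use equal schedulers. Let $\Pi$ be the group of colour-preserving permutations of $[dk]$, and put
$$\bar G(\sigma_1,\dots,\sigma_{dk})=\sum_{p\in\Pi}G(\sigma_{p(1)},\dots,\sigma_{p(dk)}).$$
We show that the equation is valid iff $\bar G$ vanishes on all profiles.

If copies of equal colour use equal schedulers, then $\bar G=|\Pi|\cdot G$. This gives one direction.

Conversely, assume validity. Take any profile and any weights $\lambda_1,\dots,\lambda_{dk}>0$. For each colour, mix the schedulers $\sigma_i$ of that colour with weights proportional to $\lambda_i$, and let all copies of that colour use the mixture. Expanding by multilinearity and clearing denominators gives
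$$\sum_{p}\lambda_{p(1)}\cdots\lambda_{p(dk)}\;G(\sigma_{p(1)},\dots,\sigma_{p(dk)})=0,\tag{4}$$
where $p$ ranges over all colour-preserving maps $[dk]\to[dk]$. So the left side is the zero polynomial in $\lambda$. Its coefficient of $\lambda_1\cdots\lambda_{dk}$ is $\bar G(\sigma_1,\dots,\sigma_{dk})$.

Permuting the schedulers amounts to permuting the initial states and the inputs of the monitor. Hence $\bar G=c\cdot v$ for the disjoint union of one monitor per monomial and permutation. The vector $c$ places the coefficients on the corresponding initial configurations. $\blacksquare$

#### Step 3: Evaluate nested formulas on types

For each subformula $\Psi$ of $\Phi$ we define a set $[\![\Psi]\!]$ of types, from the bottom up.

* A propositional formula is evaluated on the state tuple.
* Conjunction and disjunction become intersection and union.
* If $\Psi$ is an equation or an almost-sure formula, replace the operands of its outermost path formulas by their sets of types. This gives a typed equation $e_\Psi$. Let $[\![\Psi]\!]$ be the set of types at which $e_\Psi$ is valid.

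It is not obvious that disjunction and nesting commute with the scheduler quantifiers in this way. They do because one assignment violates all invalid equations at once.

**Lemma 6.2.**

*(a) Under every assignment, $\Psi$ holds at all positions whose type is in $[\![\Psi]\!]$.*

*(b) There is an assignment under which every subformula $\Psi$ holds only at those positions.*

*Proof.* (a) This follows by induction on $\Psi$. Related copies have equal residual schedulers, so a typed equation holds at any position at whose type it is valid. The Boolean and almost-sure constructs are monotone in their operands.

(b) Enumerate the pairs $(\Psi_j,\pi_j)$ in which $\Psi_j$ is an equation or almost-sure subformula and $\pi_j$ is a position whose type is not in $[\![\Psi_j]\!]$. There are countably many. We construct an assignment under which $e_{\Psi_j}$ fails at $\pi_j$ for all $j$. If there are no such pairs, any assignment will do.

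For a single $j$, there is an assignment $\sigma^j$ under which $\pi_j$ has positive probability from its initial states and $e_{\Psi_j}$ fails at $\pi_j$. It plays uniformly for the length of $\pi_j$ and then continues with schedulers that witness invalidity. This is possible because different $\sim$-classes have different scheduler variables or different histories.

Let $\Lambda$ be the set of probability vectors on the index set, with the complete metric given by $\|\cdot\|_1$. For $\lambda\in\Lambda$, let $\sigma^\lambda$ assign to each variable the $\lambda$-mixture of its schedulers in the assignments $\sigma^j$. Under $\sigma^\lambda$, any event of the $k$ copies, from fixed initial states, has probability
$$\sum_{j_1,\dots,j_k}\lambda_{j_1}\cdots\lambda_{j_k}\,p_{j_1\dots j_k}$$
for constants $p_{j_1\dots j_k}\in[0,1]$. Such a function is continuous on $\Lambda$ and polynomial on every line segment.

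Let $w_j(\lambda)$ be the probability of $\pi_j$. Where $w_j>0$, each probability at $\pi_j$ is a function of this kind divided by $w_j$. In $e_{\Psi_j}$, subtract the two sides, clear the denominators, and multiply once more by $w_j$. The resulting function $F_j$ is continuous on $\Lambda$ and polynomial on segments. It is nonzero exactly when $w_j(\lambda)>0$ and $e_{\Psi_j}$ fails at $\pi_j$.

In particular, $F_j$ is nonzero at the $j$-th vertex of $\Lambda$. It therefore has finitely many zeros on each segment that ends there. So $\{F_j\ne0\}$ is open and dense. By the Baire category theorem, some $\lambda$ lies in all these sets.

For this $\sigma^\lambda$, the claim follows by induction on $\Psi$. The propositional and Boolean cases are immediate. In the other cases, the operands of $\Psi$ hold exactly on their sets of types. So $\Psi$ is equivalent to $e_\Psi$ at every position, and $e_\Psi$ fails at all positions whose type is outside $[\![\Psi]\!]$. $\blacksquare$

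**Overall algorithm.** Compute the sets $[\![\Psi]\!]$ from the bottom up, using Lemma 6.1 and Theorem 5.7. Let $i\sim_\kappa j$ iff $\kappa(i)=\kappa(j)$. Accept iff
$$\mathsf Q_1s_1\dots\mathsf Q_ks_k.\ \big((s_1,\dots,s_k),\sim_\kappa\big)\in[\![\Phi]\!].$$

**Theorem 6.3 (Correctness).** *This algorithm decides EqHyper.*

*Proof.* If it accepts, then $\mathcal M\models\varphi$ by Lemma 6.2(a). If it rejects, the assignment from Lemma 6.2(b) refutes $\varphi$. $\blacksquare$

We can also find the valid equations, with no bound on their degree given in advance.

**Corollary 6.4.** *Fix $\mathcal M$, $\kappa$, initial states, and path formulas $\psi_1,\dots,\psi_m$. Let $\mathcal I\subseteq\mathbb Q[Y_1,\dots,Y_m]$ be the ideal of polynomials that vanish at $(\mathbb P(\psi_1),\dots,\mathbb P(\psi_m))$ under all assignments.*

*(a) Every polynomial outside $\mathcal I$ is nonzero under some assignment of finite mixtures of deterministic finite-memory schedulers.*

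*(b) A finite generating set of $\mathcal I$ is computable.*

*Proof.* (a) By Lemma 6.1 and Theorem 5.7, $\bar G$ is nonzero on some deterministic finite-memory profile. The left side of (4) is then nonzero for some positive $\lambda$.

(b) Enumerate the deterministic finite-memory schedulers. Let each scheduler variable range over the mixtures of the first $t$ of them. The probabilities $\mathbb P(\psi_i)$ then become computable rational polynomials in the free mixture weights. Let $\mathcal I_t$ be the ideal of relations between these polynomials. It is computable by elimination. It is prime, since it is the kernel of a homomorphism into a polynomial ring.

The ideals $\mathcal I_t$ decrease, and $\bigcap_t\mathcal I_t=\mathcal I$ by (a). A chain of prime ideals in $m$ variables has at most $m$ strict inclusions, so $\mathcal I_t=\mathcal I$ for some $t$. We recognize such a $t$ by checking each generator of $\mathcal I_t$ with Lemma 6.1 and Theorem 5.7. $\blacksquare$

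### 6.2 Complexity of Equational HyperPCTL

The lower bounds use a standard encoding of computations, in a form that needs no initial condition. Given a deterministic finite automaton $\mathcal A$ and a number $\ell$, call an infinite word *good* if $\mathcal A$ accepts all its factors of length $\ell$.

**Lemma 6.5.** *For a fixed alphabet $\Sigma$, the existence of a good word is PSPACE-hard for $\ell$ in unary, and EXPSPACE-hard for $\ell=2^n$ with $n$ in unary.*

*Proof.* Fix a deterministic one-tape machine for a complete language. Choose $\ell$ so that $\ell-3$ cells suffice for the given input. A *row* is a separator followed by $\ell-3$ letters. These letters hold a configuration on one track and a counter with carry marks on another. The counter has a fixed base, large enough to count all configurations. There are two kinds of separator.

* An *ordinary* separator is followed by the successor of the previous configuration and the previous counter plus one. Overflow is forbidden.
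* A *reset* separator must follow a row that contains an accepting state. It is followed by the initial configuration and counter zero.

An automaton of polynomial size enforces these conditions on factors of length $\ell$. It enforces the row length by requiring exactly one separator among all but the last two letters. After an ordinary separator, it checks the last letter against the first three, which are its neighbours in the previous row. The conditions on carry marks and resets are regular patterns within a factor.

Since the counter cannot overflow, a good word contains two resets. Between consecutive resets lies an accepting computation. Conversely, repeating an accepting computation gives a good word. $\blacksquare$

**Theorem 6.6.**

*(a) EqHyper is EXPSPACE-complete, and hardness holds for a fixed flat formula with two copies.*

*(b) On MDPs, it is in PSPACE for every fixed formula, and PSPACE-hard for a fixed flat formula with two copies.*

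*(c) On terminating POMDPs, it is in PTIME for every fixed formula.*

*Proof.* **Upper bounds.** There are at most $|S|^kk^k$ types. For each type and subformula we solve at most one instance of MonId, with $dk\le|\varphi|^2$ copies. The size of this instance and $b^{dk}$ are at most exponential in the input. Theorem 5.7 gives (a).

For a fixed formula, there are polynomially many instances, each of polynomial size and with a fixed number of copies. On MDPs, $b$ is polynomial, which gives (b). Theorem 5.8(b) gives (c).

**Lower bounds.** Given $\mathcal A$ and $\ell$, we build a model with two disjoint parts, a *writer* and a *tester*. In both parts, each action selects a letter of $\Sigma$, and the next state displays that letter. The two initial states display the same letter. The writer is deterministic and does nothing else.

The tester starts *idle*. After each idle step it begins a *test* with probability $1/2$. During a test it feeds its letters to $\mathcal A$. After each step that does not complete the test, it abandons the test with probability $1/2$ and becomes idle. On completing a test, it becomes idle if $\mathcal A$ accepts and enters an absorbing state $\mathit{err}$ otherwise.

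For unary $\ell$, the tester counts the $\ell$ steps of a test in its state. The model is then an MDP.

For $\ell=2^n$, the scheduler does the counting. A test starts with a uniformly random $j\in\{0,\dots,n-1\}$ and a bit set to 0. These two components are hidden, and everything else is observable. In each step of the test, the action also announces a number $e\in\{0,\dots,n\}$, with the following effect.

* If $j<e$, the bit must be 1 and becomes 0.
* If $j=e$, the bit must be 0 and becomes 1.
* If $j>e$, the bit is unchanged.

A violation leads to $\mathit{err}$, and the announcement $e=n$ completes the test. The *correct* announcement is the number of trailing ones in the binary count of the test steps so far. If all announcements are correct, there is no violation and an unabandoned test lasts exactly $\ell$ steps. The first incorrect announcement causes a violation for at least one value of $j$.

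Let $\mathit{diff}$ say that the two copies display different letters. Let $\mathit{writer}$ and $\mathit{tester}$ label the two initial states. Consider the fixed formula
$$\forall\hat\sigma_1\forall\hat\sigma_2.\ \forall\hat s_1(\hat\sigma_1)\,\forall\hat s_2(\hat\sigma_2).\ \neg(\mathit{writer}_1\wedge\mathit{tester}_2)\ \vee\ \mathbb P\big(\Diamond(\mathit{diff}\vee\mathit{err}_2)\big)=1 .$$
If a good word exists, both schedulers can play it, with correct announcements. The probability is then 0, and the formula fails.

Suppose no good word exists. By (K1), it suffices to consider deterministic schedulers. The writer then produces a fixed word $w$. Since no suffix of $w$ is good, rejected factors of length $\ell$ start at infinitely many times $t$.

Fix such a $t\ge2$ and condition on any play up to time $t-2$. With probability at least $2^{-\ell-2}$, the tester's coins make it idle at time $t-1$, start a test at time $t$, and do not abandon that test, unless $\mathit{err}$ is reached first. In this scenario, the observations and hence the actions do not depend on $j$ until an error occurs. If some announcement is incorrect, $\mathit{err}$ is reached with probability at least $1/n$. Otherwise, the tester deviates from $w$ or $\mathcal A$ rejects.

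So $\mathit{diff}\vee\mathit{err}_2$ occurs by time $t+\ell$ with conditional probability bounded below by a positive constant independent of $t$. It therefore occurs almost surely, and the formula holds. The lower bounds follow from Lemma 6.5, since both classes are closed under complement. $\blacksquare$

### 6.3 Other Quantifiers and Comparisons

Let $p\in\{\forall,\exists\}^+$ and ${\bowtie}\in\{=,\ne,<,\le,>,\ge,\approx_\epsilon,\not\approx_\epsilon\}$. Here $\epsilon>0$ is rational, and $x\approx_\epsilon y$ means $|x-y|\le\epsilon$. Let $\mathrm{Flat}(p,\bowtie)$ consist of the flat formulas with scheduler prefix $p$ and with $\bowtie$ in place of $=$.

**Theorem 6.7.** *Model checking $\mathrm{Flat}(p,\bowtie)$ is decidable iff $p\in\forall^+$ and $\bowtie$ is $=$, or $p\in\exists^+$ and $\bowtie$ is $\ne$. This holds on MDPs and on POMDPs.*

*Proof.* Decidability follows from Theorem 6.3 and negation.

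Given a probabilistic finite automaton, it is undecidable whether some word is accepted with probability $>1/2$, and likewise for $\ge1/2$ [14, 20]. Build an MDP with two disjoint parts. The first is a writer whose alphabet has an additional end marker. The second simulates the automaton on the letters that its scheduler selects, and displays them. On the end marker, it enters a sink, labelled $\mathit{acc}$ if the automaton is in an accepting state. As the parts are disjoint, one scheduler variable can control them independently. Let
$$E=\mathbb P\big(\neg\mathit{diff}\ \mathsf U\ (\neg\mathit{diff}\wedge\mathit{acc}_2)\big).$$

Under deterministic schedulers, $E$ is at most the acceptance probability of the word before the writer's first end marker. It is 0 if there is no end marker. Equality holds when the second copy selects the same letters. By (K1), both $\exists\sigma.\,E>1/2$ and $\exists\sigma.\,E\ge1/2$ are undecidable. Swapping sides handles $<$ and $\le$.

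Mixing the writer's behaviour with one that never ends scales $E$ by any factor in $[0,1]$. So $\exists\sigma.\,E=1/2$ is equivalent to $\exists\sigma.\,E\ge1/2$. Moreover, $2\epsilon E\approx_\epsilon2\epsilon$ iff $E\ge1/2$, and $2\epsilon E\not\approx_\epsilon0$ iff $E>1/2$.

Thus the prefix $\exists$ is undecidable for every operator except $\ne$. By negation, the prefix $\forall$ is undecidable for every operator except $=$. Adding unused quantifiers covers the remaining prefixes. $\blacksquare$

**Remark 6.8.** The path formulas cannot be extended to all of LTL. Use the same construction with a probabilistic Büchi automaton and no end marker. Then $\forall\sigma.\ \mathbb P(\Box\neg\mathit{diff}\wedge\Box\Diamond\mathit{acc}_2)=0$ says that no infinite word is accepted with positive probability, which is undecidable [7].

**Summary of Section 6.** Products of probabilities need additional copies, shared schedulers need symmetrization, and nested formulas depend only on finitely many types. This yields an EXPSPACE decision procedure, which is optimal on POMDPs.

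## 7 Related Work

**Probabilistic hyperlogics.** HyperPCTL and PHL are undecidable on MDPs and become decidable over memoryless deterministic schedulers [1, 11]. The synthesis method of [5] also uses that scheduler class. For general schedulers, [11] gives incomplete methods for proving and refuting formulas. Pontiggia et al. [21] connect probabilistic hyperproperties to decentralized planning. The undecidability half of Theorem 6.7 and Remark 6.8 adapt the known idea of encoding probabilistic automata in these logics [1, 11].

The relational properties of Gerlach et al. [13] are incomparable with our fragment. They allow inequalities and Büchi objectives, but not self-composition, products, nesting or partial observation. Carelli and Finkbeiner [8] give a polynomial-time fragment of a logic with conditional probabilities. Like ours, it permits equalities and comparisons with 1. It is interpreted on Markov chains and does not quantify over schedulers.

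**Equivalence checking.** Closing a vector under transition matrices goes back to Schützenberger [22], Paz [20] and Tzeng [23]. Fijalkow, Kiefer and Shirmohammadi [12] decide in NC whether every scheduler makes a labelled MDP trace-equivalent to a given Markov chain. Kiefer and Tang [17] compute memoryless schedulers that make two labelled MDPs inequivalent. These are the closest earlier decidability results. They concern probabilities of finite traces, each of which depends on finitely many scheduler decisions, so the problem of Section 2.3 does not arise. Corollary 6.4 is similar in aim to the computation of polynomial invariants of affine programs [16].

**Partial observation.** Quantitative reachability in POMDPs is undecidable [18], whereas qualitative reachability and safety are decidable. Our frozen configurations follow the observation in [9] that positive safety requires reaching a state from which safety can be guaranteed. Main and Randour [19] study the convex structure of the payoff vectors achievable in POMDPs.

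The differences $\Delta_I$ are a form of the Hoeffding decomposition [15]. Their use in Theorem 5.2 resembles the fact that signed mixtures of local strategies yield all non-signalling correlations [3, 4]. Polarization and the Baire category theorem are classical.

## 8 Conclusion and Future Work

Universally quantified equations in HyperPCTL are decidable over general schedulers, even with self-composition and partial observation. The proof has three parts.

1. Tail replacement shows that schedulers with a clock and bounded memory span all achievable value vectors.
2. For these schedulers, an identity reduces to linear algebra on freezable sets.
3. Polarization and one generic assignment extend the result to the full equational fragment.

**Future work.** When the formula is part of the input, the complexity on fully observable MDPs remains between PSPACE and EXPSPACE. We do not know whether the method extends to long-run averages, or to equations under a premise that restricts the schedulers, as in the PHL formulation of noninterference [11]. We have not implemented the algorithms. The polynomial-time procedure for terminating models is the natural first candidate.

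## References

1. E. Ábrahám, E. Bartocci, B. Bonakdarpour, O. Dobe. Probabilistic hyperproperties with nondeterminism. ATVA 2020.
2. E. Ábrahám, B. Bonakdarpour. HyperPCTL: A temporal logic for probabilistic hyperproperties. QEST 2018.
3. S. Abramsky, A. Brandenburger. The sheaf-theoretic structure of non-locality and contextuality. New J. Phys., 2011.
4. S. W. Al-Safi, A. J. Short. Simulating all non-signalling correlations via classical or quantum theory with negative probabilities. arXiv:1301.2170, 2013.
5. R. Andriushchenko, E. Bartocci, M. Češka, F. Pontiggia, S. Sallinger. Deductive controller synthesis for probabilistic hyperproperties. QEST 2023.
6. R. J. Aumann. Mixed and behavior strategies in infinite extensive games. In *Advances in Game Theory*, 1964.
7. C. Baier, M. Größer, N. Bertrand. Probabilistic ω-automata. J. ACM 59(1), 2012.
8. M. Carelli, B. Finkbeiner. Disintegration temporal logic for probabilistic hyperproperties. arXiv:2607.15223, 2026.
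9. K. Chatterjee, L. Doyen, T. A. Henzinger. Qualitative analysis of partially-observable Markov decision processes. MFCS 2010.
10. K. Chatzikokolakis, C. Palamidessi. Making random choices invisible to the scheduler. CONCUR 2007.
11. R. Dimitrova, B. Finkbeiner, H. Torfah. Probabilistic hyperproperties of Markov decision processes. ATVA 2020.
12. N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in labelled Markov decision processes. LMCS 16(2), 2020.
13. L. Gerlach, T. Winkler, E. Ábrahám, B. Bonakdarpour, S. Junges. Tractable hyperproperties for MDPs. arXiv:2604.06859, 2026.
14. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: Decidable and undecidable problems. ICALP 2010.
15. W. Hoeffding. A class of statistics with asymptotically normal distribution. Ann. Math. Statist., 1948.
16. E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. Polynomial invariants for affine programs. LICS 2018.
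17. S. Kiefer, Q. Tang. Comparing labelled Markov decision processes. FSTTCS 2020.
18. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. Artif. Intell., 2003.
19. J. C. A. Main, M. Randour. Mixing any cocktail with limited ingredients: On the structure of payoff sets in multi-objective POMDPs and its impact on randomised strategies. arXiv:2502.18296, 2025.
20. A. Paz. *Introduction to Probabilistic Automata*. Academic Press, 1971.
21. F. Pontiggia, F. Macák, R. Andriushchenko, M. Chiari, M. Češka. Decentralized planning using probabilistic hyperproperties. arXiv:2502.13621, 2025.
22. M.-P. Schützenberger. On the definition of a family of automata. Inf. Control, 1961.
23. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. SIAM J. Comput., 1992.
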